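\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Char}{char}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The algebras of a finite projective plane]{An elementary approach to the algebras of a finite projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook, Migliore, Nagel and Zanello attached two monomial algebras to a finite linear space. They determined the characteristics in which the artinian algebra of a projective plane has the Weak or Strong Lefschetz Property, and they computed the graded Betti numbers of both algebras. We give a short, self-contained proof of their Lefschetz theorem for all equipointed linear spaces, with a weaker hypothesis on the characteristic. It rests on showing that an element of the relevant kernel is symmetric in the variables. We also derive both sets of Betti numbers directly by restricting to the lines.
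\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note gives simpler proofs of the main results of Cook, Migliore, Nagel and Zanello \cite{CMNZ} on the algebras that arise from finite geometries. We start with the objects involved.

\begin{defn}
A \emph{linear space} $(P,L)$ consists of a finite set $P$ of $d\ge 2$ points and a family $L$ of subsets of $P$, called lines, such that each line has at least two points and each pair of points is contained in exactly one line. It is \emph{equipointed} if all lines have the same size. A \emph{projective plane of order} $q\ge2$ is a linear space with $q^2+q+1$ points whose lines have size $q+1$.
\end{defn}

\begin{defn}
A standard graded artinian algebra $A$ over an infinite field $K$ has the \emph{Strong Lefschetz Property} (SLP) if, for a general linear form $\ell$, every map $\times\ell^j\colon A_i\to A_{i+j}$ has maximal rank, that is, it is injective or surjective. It has the \emph{Weak Lefschetz Property} (WLP) if this holds for $j=1$.
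\end{defn}

Maximal rank is an open condition, so one linear form suffices to establish either property. We write $p=\Char K$. The main theorem of \cite{CMNZ} (Theorem 4.8 there; we use the numbering of the arXiv version) treats the inverse system algebra of an equipointed linear space. For a projective plane of order $q$, it says that the WLP holds exactly when $p=0$ or $p>\lceil (q+1)/2\rceil$, and the SLP exactly when $p=0$ or $p>q+1$.

The proof in \cite{CMNZ} reduces most of the maps to the algebra $K[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, for which it quotes theorems of Stanley \cite{St}, Kustin and Vraciu \cite{KV}, and Cook \cite{Co}. It also uses a result on level algebras from \cite{MMN}, four cases according to the size of the lines, and a determinant evaluation. Phuong and Tran \cite{PT} later proved the SLP of that algebra for $p=0$ or $p>k$ by an induction on block matrices, of the kind used by de Caen \cite{dC}. Their theorem does not reach the range $\lceil k/2\rceil<p\le k$ needed for the WLP.

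The note is organized as follows. Section \ref{sec:alg} defines the two algebras and records the reduction to lines, which is the one idea we keep from \cite{CMNZ}. Section \ref{sec:lef} proves the main theorem (see Theorem \ref{main}) without quoting any result. One short lemma treats both Lefschetz Properties in all the required characteristics, and it accounts for every map but one. A count of the lines through a point handles that last map, and the Frobenius map gives all the negative statements. The argument also leads to an answer to a question in \cite{CMNZ} (see Example \ref{ex:additive}) and extends to nonequipointed spaces.

Section \ref{sec:betti}, which is independent of Section \ref{sec:lef}, recovers the graded Betti numbers (see Theorems \ref{thm:bettiA} and \ref{thm:bettiSR}). In \cite{CMNZ} these are obtained from vertex-decomposability of an Alexander dual, the Eagon--Reiner theorem \cite{ER}, the Betti numbers of links, and the mapping cones of Mermin, Peeva and Stillman \cite{MPS}. We need only textbook facts on Koszul complexes and monomial ideals, which can be found in \cite{MS}.

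\section{The algebras associated to a linear space}\label{sec:alg}

Let $R=K[x_u : u\in P]$, and write $x_F=\prod_{u\in F}x_u$ for $F\subseteq P$. The subsets of the lines form a simplicial complex $\Lambda$. Its \emph{Stanley-Reisner ring} is $K[\Lambda]=R/I_\Lambda$, where $I_\Lambda=(x_F : F\notin\Lambda)$. Setting $Q=(x_u^2 : u\in P)$, the \emph{inverse system algebra} of $(P,L)$ is
\[
A=R/(I_\Lambda+Q).
\]
The monomials $x_F$ with $F\in\Lambda$ form a basis of $A$. For a line $c$, setting the variables off $c$ equal to zero maps $A$ onto
\[
C(c)=K[x_u : u\in c]/(x_u^2 : u\in c).
\]
Together, these maps give a homomorphism $\rho\colon A\to\bigoplus_{c\in L}C(c)$. The second assertion below is \cite[Remark 4.7]{CMNZ}.

\begin{lem}\label{lem:lines}
The map $\rho$ is injective. It is bijective in each degree $i\ge2$.
\end{lem}

\begin{proof}
The target has a basis indexed by the pairs $(F,c)$ with $F\subseteq c$, and $\rho(x_F)$ is the sum of the basis elements with first entry $F$. For $F\in\Lambda$ this sum has at least one term, and it has exactly one if $\#F\ge2$.
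\end{proof}

\section{The Lefschetz Properties}\label{sec:lef}

From now on, $\ell$ denotes the sum of the variables of the algebra at hand. We first look at a single line.

\begin{lem}\label{lem:squares}
Let $C=K[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, and let $i,j\ge0$ with $i+j\le k$. The map $\times\ell^j\colon C_i\to C_{i+j}$ is
\begin{enumerate}
\item injective if $2i+j\le k$ and $(i+j)!\ne0$ in $K$;
\item surjective if $2i+j\ge k$ and $(k-i)!\ne0$ in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\ell^t$ is $t!$ times the sum of the squarefree monomials of degree $t$.

(i) We use induction on $i$, for all $k$ at once. Let $f\in C_i$ satisfy $\ell^jf=0$. We claim that $f$ is symmetric, which is clear if $i=0$. If $i\ge1$, let $\tau$ exchange two variables $x$ and $y$. Since $\tau$ fixes the monomials that contain both or neither of them, we have $f-\tau f=(x-y)g$, where $g$ has degree $i-1$ and involves only the other $k-2$ variables. Let $\ell'$ be the sum of those variables. Because $\tau\ell=\ell$ and $(x-y)(x+y)=0$,
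\[
0=\ell^j(f-\tau f)=(x-y)\,(\ell')^jg.
\]
Hence $(\ell')^jg=0$. As $2(i-1)+j\le k-2$, induction gives $g=0$, which proves the claim. Thus $f$ is a scalar multiple of $\ell^i$. Since $\ell^{i+j}\ne0$, the scalar is zero.

(ii) In the monomial bases, the entry of our map at $(x_G,x_F)$ is $j!$ if $F\subseteq G$, and $0$ otherwise. Passing to complements of sets identifies its transpose with $\times\ell^j\colon C_{k-i-j}\to C_{k-i}$, which is injective by (i).
\end{proof}

\begin{rem}
The statement of Lemma \ref{lem:squares} is known. It follows from Wilson's diagonal form for inclusion matrices \cite{Wi}, and in characteristic zero it goes back to Gottlieb \cite{Go}. Factors of the form $x-y$ are a familiar device in the theory of null designs \cite{GJ} and of Specht modules (see \cite{Jo}).
\end{rem}

\subsection{Equipointed linear spaces}

Assume that $\#L\ge2$ and that all lines have $m$ points. The lines through a point partition the other points, so there are
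\[
r=\frac{d-1}{m-1}
\]
of them. Joining a point to the points of a line that misses it shows that $r\ge m$. For a projective plane, $r=m$. We can now prove the main theorem.

\begin{thm}\label{main}
Let $A$ be the inverse system algebra of a linear space with at least two lines, all of size $m\ge3$.
\begin{enumerate}
\item $A$ has the WLP if and only if $p=0$ or $p>\lceil m/2\rceil$.
\item $A$ fails the SLP if $0<p\le m$.
\item $A$ has the SLP if $p=0$, or if $p>m$ and $p\nmid r-1$. In particular, it has the SLP if $p>r$.
\item For a projective plane, $A$ has the SLP if and only if $p=0$ or $p>m$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with the negative statements. If $p>0$, then every linear form $\lambda=\sum t_ux_u$ satisfies $\lambda^p=\sum t_u^px_u^p=0$ in $A$. For $p\le m$ we have $A_p\ne0$, so $\times\lambda^p\colon A_0\to A_p$ does not have maximal rank. This is (ii). By Lemma \ref{lem:lines}, $\dim A_i\le\#L\cdot\binom mi$, with equality for $i\ge2$. So for $p\le\lceil m/2\rceil$ we have $\dim A_0\le\dots\le\dim A_p$. The WLP would then make each map in
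\[
A_0\xrightarrow{\times\lambda}A_1\xrightarrow{\times\lambda}\cdots\xrightarrow{\times\lambda}A_p
\]
injective for some $\lambda$, contradicting $\lambda^p=0$.

For the positive statements, consider $\times\ell^j\colon A_i\to A_{i+j}$. We may assume $i+j\le m$, as the target is zero otherwise. By Lemma \ref{lem:lines}, injectivity passes from the algebras $C(c)$ to $A$, and so does surjectivity when $i\ge2$. Hence, by Lemma \ref{lem:squares}, the map is
\begin{align*}
&\text{injective if } 2i+j\le m \text{ and } (i+j)!\ne0;\\
&\text{surjective if } 2i+j>m,\ i\ge2 \text{ and } (m-i)!\ne0.
\end{align*}
The only pair outside these two ranges is $(i,j)=(1,m-1)$. When $j=1$ this pair does not occur, and the factorials needed are those of integers at most $\lceil m/2\rceil$. This completes (i).

Under the hypothesis of (iii), both $m!$ and $r-1$ are nonzero in $K$, so only the pair $(1,m-1)$ remains. For $f=\sum a_ux_u$ we have
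\begin{equation}\label{eq:inc}
\ell^{m-1}f=(m-1)!\,\sum_{c\in L}\Bigl(\sum_{u\in c}a_u\Bigr)x_c .
\end{equation}
If this vanishes, then the $a_u$ add up to zero along each line. Summing over the $r$ lines through a point $v$ gives
\begin{equation}\label{eq:count}
(r-1)a_v+\sum_{u\in P}a_u=0.
\end{equation}
So $a_v$ does not depend on $v$. Any line now gives $ma_v=0$, and therefore $f=0$. This proves (iii), where the last sentence holds because $r\ge m$. Finally, (iv) follows from (ii) and (iii), since there $r=m$.
\end{proof}

\begin{rem}\label{rem:scale}
The count \eqref{eq:count} is standard in the study of $p$-ranks of designs (see \cite{Ha} and \cite[Theorem 2.1]{BGMNW}), and Frobenius is a standard obstruction to the Lefschetz Properties (see \cite{Co}).

For the supplements below, we recall an observation from \cite{MMN}. A general linear form has nonzero coefficients, so rescaling the variables is an automorphism of $A$ that takes it to $\ell$. Thus either Lefschetz Property can be tested on $\ell$ alone.
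\end{rem}

\begin{example}\label{ex:additive}
In \cite{CMNZ}, part (iii) is proved for $p=0$ or $p>r$. The authors ask in their Remark 4.9 whether $p>m$ is enough, and report that experiments give the SLP for the affine plane of order $4$ when $p=5$. There $r-1=4$, so Theorem \ref{main}(iii) proves this.

In general, however, the answer is no. Buratti, Merola and Naki\'c \cite{BMN} (see also \cite[Theorem 1.1(iv)]{BGMNW}) constructed a linear space whose points are $124$ elements of $\mathbb F_5^3$ and whose lines have four points each, with sum zero. Let $p=5$, and let $a_u$ be the value at $u$ of a coordinate that does not vanish on all of $P$. By \eqref{eq:inc}, the map $\times\ell^3\colon A_1\to A_4$ is not injective. Since $\dim A_4=\#L=1271>124$, the SLP fails, although $p>m$.
\end{example}

\subsection{Nonequipointed linear spaces}

The same two lemmas decide the WLP when the lines have different sizes.

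\begin{thm}\label{thm:nonequi}
Let $n<m$ be the smallest and largest sizes of a line, and set $s=\max\{2,\lceil n/2\rceil\}$. Then $A$ has the WLP if and only if $m\le 2s+1$ and either $p=0$ or $p>\lceil m/2\rceil$.
\end{thm}

\begin{proof}
For $i\ge2$, the map $\times\ell\colon A_i\to A_{i+1}$ is the direct sum of the maps on the lines. Suppose $0<p\le\lceil m/2\rceil$. If $p=2$, then $\times\ell\colon A_1\to A_2$ kills $\ell$, while $\dim A_1=d\le\binom d2=\dim A_2$. If $p\ge3$ and $\#c=m$, then the summand $C(c)_{p-1}\to C(c)_p$ kills $\ell^{p-1}\ne0$, and it is not surjective either, since $\binom m{p-1}\le\binom mp$. In both cases the WLP fails.

Now let $p=0$ or $p>\lceil m/2\rceil$. Since $A$ agrees with $R/Q$ in degrees at most $2$, Lemma \ref{lem:squares} gives injectivity for $i\le1$. For $i\ge2$, it shows that every summand has maximal rank. So a line of size $k$ contributes a kernel exactly when $i\le k\le 2i$, and a cokernel exactly when $k\ge2i+2$. The WLP therefore fails if and only if $i\le k\le 2i\le m-2$ for some $i\ge2$ and some line size $k$. This forces $i\ge s$, hence $m\ge2s+2$. Conversely, if $m\ge 2s+2$, take $i=s$ and $k=n$.
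\end{proof}

\begin{rem}
The inequality $m\le2s+1$ holds when $m\le5$, when $m=n+1$, and when $n$ is odd and $m=n+2$. The third possibility is missing from Theorem 4.10 in the arXiv version of \cite{CMNZ}, and it does occur. In a projective plane of order $7$, take five lines through a point and delete that point. The remaining $35$ points on these lines form a linear space with $n=5$ and $m=7$.
\end{rem}

\section{The graded Betti numbers}\label{sec:betti}

In this section $(P,L)$ is any linear space and $K$ is any field. We set $b=\#L$, $k_c=\#c$ and $N=\sum_{c\in L}k_c$. For a finitely generated graded $R$-module $M$, the Betti number $\beta_{i,i+s}(M)=\dim_K\Tor_i^R(M,K)_{i+s}$ is the dimension of the homology of the Koszul complex
\begin{equation}\label{eq:koszul}
{\textstyle\bigwedge^{i+1}}R_1\otimes M_{s-1}\to{\textstyle\bigwedge^{i}}R_1\otimes M_{s}\to{\textstyle\bigwedge^{i-1}}R_1\otimes M_{s+1}.
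\end{equation}
Also, the Hilbert series of $M$ satisfies $(1-t)^dH_M(t)=\sum_{i,j}(-1)^i\beta_{i,j}(M)\,t^j$.

\begin{thm}\label{thm:bettiA}
We have $\beta_{0,0}(A)=1$, $\beta_{1,2}(A)=d$ and, for $i\ge1$,
\begin{align*}
\beta_{i,i+2}(A)&=\sum_{c\in L}\left[\binom{d-k_c}{i+2}-k_c\binom{d-k_c}{i}+\binom{k_c}{2}\binom{d-k_c}{i-2}\right]\\
&\qquad-(b-1)\binom{d}{i+2}+(N-d)\binom{d}{i+1},\\
\beta_{i,i+s}(A)&=\sum_{c\in L}\binom{k_c}{s}\binom{d-k_c}{i-s}\qquad\text{for } s\ge3.
\end{align*}
All other graded Betti numbers of $A$ vanish.
\end{thm}

\begin{proof}
The map $R/Q\to A$ is bijective in degrees at most $2$, and $\rho$ is bijective in degrees at least $2$. So \eqref{eq:koszul} gives
\begin{equation}\label{eq:rows}
\Tor_i^R(A,K)_{i+s}\cong
\begin{cases}
\Tor_i^R(R/Q,K)_{i+s}&\text{if } s\le1,\\
\bigoplus_{c\in L}\Tor_i^R(C(c),K)_{i+s}&\text{if } s\ge3.
\end{cases}
\end{equation}
The algebras on the right are complete intersections, resolved by Koszul complexes. The first case yields only $\beta_{0,0}=1$ and $\beta_{1,2}=d$. In the second, $C(c)$ is defined by $k_c$ squares and $d-k_c$ variables, so $\beta_{i,i+s}(C(c))=\binom{k_c}{s}\binom{d-k_c}{i-s}$ for every $s$.

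The Hilbert series determines the remaining case $s=2$. By Lemma \ref{lem:lines},
\[
H_A(t)=\sum_{c\in L}H_{C(c)}(t)-(b-1)-(N-d)t.
\]
Multiply by $(1-t)^d$ and compare the coefficients of $t^{i+2}$. The Betti numbers with $s\ge3$ cancel by \eqref{eq:rows}. On the left only $(-1)^i\beta_{i,i+2}(A)$ survives, and on the right the terms with $s=0,1,2$ give the three terms in brackets. The formula follows.
\end{proof}

\begin{thm}\label{thm:bettiSR}
For $i\ge1$, we have $\beta_{i,j}(K[\Lambda])=0$ unless $j=i+2$, and
\[
\beta_{i,i+2}(K[\Lambda])=\sum_{c\in L}\binom{d-k_c}{i+2}-(b-1)\binom{d}{i+2}+(N-d)\binom{d-1}{i+1}.
\]
If $b\ge2$, then $K[\Lambda]$ has depth $2$.
\end{thm}

\begin{proof}
Since $I_\Lambda$ is a squarefree monomial ideal, the Taylor resolution shows that $\Tor^R(K[\Lambda],K)$ lives in squarefree multidegrees. In those multidegrees, the Koszul complexes of $K[\Lambda]$ and $A$ coincide. The isomorphisms \eqref{eq:rows} preserve multidegrees, and for $i\ge1$ every multidegree on their right side is divisible by the square of a variable. Hence only $s=2$ can occur.

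A monomial that is nonzero in $K[\Lambda]$ and involves at least two variables is supported on exactly one line. Correcting for the overcount of $1$ and of the powers of single variables, we get
\[
H_{K[\Lambda]}(t)=\sum_{c\in L}\frac1{(1-t)^{k_c}}-(b-1)-(N-d)\frac{t}{1-t}.
\]
Multiplying by $(1-t)^d$ and taking the coefficient of $t^{i+2}$ gives the formula.

Let $b\ge2$. The formula gives $0$ for $i>d-2$, and $N-(d+b)+1$ for $i=d-2$. The latter is the number of independent cycles in the point-line incidence graph, which is connected with $d+b$ vertices and $N$ edges. It is positive, because three noncollinear points yield a hexagon. By the Auslander--Buchsbaum formula, the depth is $2$.
\end{proof}

\begin{rem}
These are Theorems 3.4 and 2.9 of \cite{CMNZ}, respectively. The formulas there contain the additional term $\binom{d-2}{i}\bigl[\binom d2-\sum_c\binom{k_c}2\bigr]$, which is zero. They also give $\beta_{1,3}(A)$ in the form $\binom d3-\sum_c\binom{k_c}3$, which counts the cubic minimal generators, one for each noncollinear triple.
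\end{rem}

\begin{example}
For a projective plane of order $q$, we have $b=d$, $k_c=q+1$ and $N-d=qd$. When $q=2$, the nonzero numbers $\beta_{i,i+2}(K[\Lambda])$ are $28,77,84,42,8$. The nonzero numbers $\beta_{i,i+2}(A)$ are $28,182,364,357,176,35$, and the nonzero numbers $\beta_{i,i+3}(A)$ are $7,28,42,28,7$. These agree with the values in \cite{CMNZ}.
\end{example}

\end{document}
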